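\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RE}{\mathbb{R}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\SNP}[1]{\mathrm{S}\text{-}\mathsf{NP}^{#1}_{[0,1]}}
\newcommand{\LESO}[1]{\mathrm{L}\text{-}\mathrm{ESO}_{[0,1]}[+,\times,\leq,#1]}
\newcommand{\DESO}{\mathrm{L}\text{-}\mathrm{ESO}_{d[0,1]}[\mathrm{SUM},\times,=]}
\newcommand{\PIL}{\mathrm{FO}(\perp\!\!\!\perp_{\mathrm{c}})}
\newcommand{\SUM}{\mathrm{SUM}}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\ar}{\operatorname{ar}}

\title{Descriptive complexity of separate branching BSS machines:\\ a short proof}
\author{Claude}
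\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hannula, Kontinen, Van den Bussche, and Virtema proved that loose existential
second-order logic over the unit interval captures nondeterministic polynomial
time on separate branching BSS machines with guesses from $[0,1]$. We give a
short proof of this theorem, with and without real constants. A Turing machine
guesses a computation path and prints polynomial constraints over $[0,1]$ which
say that the path is followed. The classical theorem of Fagin for finite
structures then turns the printed list into a sentence. We also rederive the
resulting characterisation of probabilistic independence logic.
\end{abstract}

\noindent\textbf{Keywords:} BSS machines, Fagin's theorem, metafinite
structures, probabilistic team semantics.

\section{Introduction}

A \emph{Blum-Shub-Smale machine} (BSS machine) computes with exact real numbers
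and spends one step on each arithmetic operation or sign test \cite{BSS89}. The
logical study of this model goes back to Gr\"adel and Meer \cite{GM95}. They
carried Fagin's characterisation of $\NP$ \cite{Fagin74} over to the class
$\NP_\RE$, using a logic that quantifies real-valued functions on a finite
domain. Analogues are now known over semirings \cite{Barlag25} and over general
first-order structures \cite{Kirn25}.

Logics of probability lead to a more restricted setting. In \emph{probabilistic
independence logic} $\PIL$ \cite{DHKMV18} the quantified numbers are bounded and
strict inequalities are unavailable. Hannula, Kontinen, Van den Bussche, and
Virtema \cite{HKVV20} found the matching model of computation, the
\emph{separate branching} BSS machine (S-BSS machine), whose tests reject all
values in an open gap. Their main theorem \cite[Theorem~3.3]{HKVV20} is
\begin{equation}\label{eq:main}
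\LESO{(r)_{r\in\RE}}\equiv\SNP{}.
\end{equation}
From its constant-free version they deduce $\PIL\equiv\SNP{0}$.

The difficulty in \eqref{eq:main} is that registers hold arbitrary reals,
whereas the logic has bounded witnesses and cannot say that a denominator is
nonzero. The proof in \cite{HKVV20}, the only one we know of, deals with this
inside a formula for the entire computation table. That formula has to lay out
the input, count its length with bounded reals, and update every register at
every step. A further lemma then removes negative witnesses by tracking the signs
of monomials.

\medskip\noindent\textbf{\emph{Our contribution.}}
We prove \eqref{eq:main} by treating the real numbers before any logic is
involved. Along a fixed computation path, each value is defined by one equation
from earlier values, and each test is a non-strict inequality. One substitution
moves such a triangular system into the unit cube without creating solutions on
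the boundary (Lemma~\ref{lem:path}). The system is a finite word that a Turing
machine can print without seeing any real number. Hence it can be specified in
ordinary existential second-order logic (Lemma~\ref{lem:logic}).
Table~\ref{tbl} lists what is saved. The only result that we use without proof
for \eqref{eq:main} is Fagin's theorem on finite relational structures. In
particular, we do not use the theorem of Gr\"adel and Meer.

Two ideas come from earlier work. Describing a computation path by polynomial
conditions is standard \cite{BSS89,BCSS98}. For additive machines, Koiran
\cite{Koiran94} and Hannula and Virtema \cite{HV22} let a Turing machine guess
the path, as we do. Our substitution is, up to affine changes, the coding
$v\mapsto v/(1-v^2)$ of \cite{HKVV20}, where it is also observed that equations
can exclude its poles. What we add is the arrangement of these ideas that makes
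the table formula and the sign lemma unnecessary.

\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Task & In \cite{HKVV20} & Here\\
\midrule
Computation & formula for the whole table & constraints along one path\\
Input & real counter, arithmetic on positions & renaming of parameters\\
Coding of reals & pairs from $[-1,1]$, then sign elimination & one unknown in $[0,1]$\\
Formula evaluation & Skolem and disjunctive normal forms & recursion on the formula\\
\bottomrule
\end{tabular}
\caption{The ingredients of the two proofs of \eqref{eq:main}.}
\label{tbl}
\end{table}

\medskip\noindent\textbf{\emph{Structure of the paper.}}
Section~\ref{sec:prelim} fixes the logic and the machines.
Section~\ref{sec:main} contains the whole proof of \eqref{eq:main}.
Section~\ref{sec:team} gives the application to $\PIL$, and
Section~\ref{sec:end} closes with an open problem.

\section{Preliminaries}\label{sec:prelim}

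The definitions follow \cite{HKVV20}. Throughout, $C$ is a set of permitted
constants with $\{0,1\}\subseteq C\subseteq\RE$.

\subsection{$\RE$-structures}

Fix a finite set $\tau$ of relation symbols and a finite set $\sigma$ of function
symbols. An \emph{$\RE$-structure} $\A$ consists of a $\tau$-structure on a
finite nonempty set $A$, called its \emph{finite part}, and a \emph{weight
function} $g^\A\colon A^{\ar(g)}\to\RE$ for each $g\in\sigma$. We write $n=|A|$.

Given a linear order $<$ on $A$, the string $\enc_<(\A)$ lists $n$ ones, the
$0/1$ tables of the relations, and the value tables of the weight functions, each
table in lexicographic order. Its length
$\ell(n)=n+\sum_{S\in\tau\cup\sigma}n^{\ar(S)}$ is strictly increasing in $n$, so
the string determines $\A$ up to isomorphism. For a class $\calS$, let
$\enc(\calS)$ be the set of encodings of its members under all orders.

\begin{definition}[Loose ESO over the unit interval]
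The numerical terms of $\LESO{C}$ are built with $+$ and $\times$ from constants
in $C$ and expressions $f(\vec v)$. Here $\vec v$ is a tuple of first-order
variables, and $f$ is a function variable or a symbol of $\sigma$. Formulae are
built from first-order $\tau$-literals (including $v=w$ and $v\neq w$) and
unnegated atoms $i\leq j$ between numerical terms, using $\wedge$, $\vee$,
$\exists v$, $\forall v$, and $\exists f$. First-order variables range over $A$,
and function variables over maps $A^{\ar(f)}\to[0,1]$.
\end{definition}

We use three abbreviations. A numerical equation stands for two inequalities.
Subtraction is removed from an atom by expanding both sides and moving each
subtracted monomial to the other side. Finally, as in \cite{HKVV20}, a quantified
relation $X$ stands for a quantified function $f_X$ subject to
$\forall\vec v\,(f_X(\vec v)=0\vee f_X(\vec v)=1)$. The literals $X(\vec v)$ and
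$\neg X(\vec v)$ are then read as $f_X(\vec v)=1$ and $f_X(\vec v)=0$. Thus every
formula of ordinary existential second-order logic (ESO), once put in negation
normal form, is available.

\begin{theorem}[\cite{Fagin74}]\label{thm:fagin}
If an isomorphism-closed class of finite structures over a finite relational
vocabulary is recognised by a nondeterministic polynomial-time Turing machine,
then it is defined by an ESO sentence.
\end{theorem}

\subsection{Separate Branching BSS}

\begin{definition}[S-BSS machines]
An \emph{S-BSS machine over $C$} has real registers $r_i$ for $i\in\mathbb Z$ and
a finite flow chart. Besides an input node and an output node, the chart has nodes
of three kinds.
\begin{itemize}
\item A \emph{computation node} performs $r_i\gets c$ or $r_i\gets r_j\circ r_k$,
for fixed $i,j,k\in\mathbb Z$, $c\in C$, and $\circ\in\{+,-,\times\}$.
\item A \emph{shift node} moves all register contents one place to the left, or
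one place to the right.
\item A \emph{branch node} has thresholds $\epsilon_-<\epsilon_+$ in $C$. It takes
its lower exit if $r_0\leq\epsilon_-$, takes its upper exit if
$r_0\geq\epsilon_+$, and rejects otherwise.
\end{itemize}
On input $x\in\RE^\ell$ with \emph{guess} $y\in[0,1]^m$, the machine starts with
$\ell,m,x_1,\dots,x_\ell,y_1,\dots,y_m$ in $r_0,r_1,\dots$ and with zeros
elsewhere. It \emph{accepts} if it reaches the output node with
$(r_{-2},r_{-1},r_1)=(0,1,1)$, which represents the output $1$.
\end{definition}

A language $L\subseteq\RE^*$ is in $\SNP{C}$ if there are such a machine and a
polynomial $T$ with the following two properties. Each $x\in L$ is accepted within
$T(|x|)$ steps with some guess of length at most $T(|x|)$. No $x\notin L$ is
accepted with any guess. The bound on the guess and the form of the accepting
state are the conventions used in the proof of \cite[Theorem~3.3]{HKVV20}. The
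classes for $C=\RE$ and $C=\{0,1\}$ are written $\SNP{}$ and $\SNP{0}$.

For a logic $\mathcal L$ and a complexity class $\mathcal C$, the notation
$\mathcal L\equiv\mathcal C$ means that an isomorphism-closed class $\calS$ of
$\RE$-structures is defined by a sentence of $\mathcal L$ if and only if
$\enc(\calS)\in\mathcal C$.

\section{Descriptive complexity of nondeterministic polynomial time in S-BSS}
\label{sec:main}

We pass from machines to sentences through systems of constraints. A
\emph{pattern} is an equation or a non-strict inequality between terms built from
variables and constants in $C$ using $+$, $-$, and $\times$. Let $\Gamma$ be a
finite set of patterns. A \emph{$\Gamma$-system} is a finite list of constraints,
each obtained from a pattern in $\Gamma$ by replacing every variable with an
\emph{unknown} or with one of the \emph{parameters} $x_1,x_2,\dots$. A constraint
is given by the name of its pattern and a tuple of indices. So a $\Gamma$-system
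is a word over a finite alphabet, whatever constants occur in $\Gamma$.

\begin{definition}
A \emph{generator} is a nondeterministic polynomial-time Turing machine, together
with a finite set $\Gamma$ of patterns, such that every run on $1^\ell$ either
aborts or prints a $\Gamma$-system with parameters among $x_1,\dots,x_\ell$. It
\emph{describes} the language that contains $x\in\RE^\ell$ exactly when some
system printed on $1^\ell$ has, at the parameter values $x$, a solution with all
unknowns in $[0,1]$.
\end{definition}

\begin{lemma}\label{lem:path}
Every language $L\in\SNP{C}$ is described by a generator.
\end{lemma}

\begin{proof}
Let $M$ and $T$ be a machine and a polynomial for $L$. Let $C_M$ be the finite set
consisting of $0$, $1$, and the constants and thresholds of $M$.

\emph{Following a path.} On $1^\ell$, the generator guesses $m\leq T(\ell)$ and
runs $M$ with names $z_1,z_2,\dots$ in the registers in place of numbers. Each
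name is introduced by one \emph{definition}
\[
z_i=e\qquad\text{or}\qquad z_i=z_j\circ z_k\quad(j,k<i),
\]
where $e$ is one of the symbols $x_1,\dots,x_\ell,y_1,\dots,y_m$ or a constant in
$C_M$.

The generator first introduces names for $0$, $1$, all $x_h$ and $y_h$, and, by
repeatedly adding $1$, for $\ell$ and $m$. It arranges them as in the initial
state, with the name of $0$ as the default content of a register. A computation
node introduces a new name and puts it in the target register. A shift node moves
the names. At a branch node with $z_i$ in $r_0$, the generator guesses an exit and
records the corresponding \emph{test} $z_i\leq\epsilon_-$ or $z_i\geq\epsilon_+$.
At the output node it records three tests, equating the names in
$r_{-2},r_{-1},r_1$ with $0,1,1$. It aborts if the output node is not reached
within $T(\ell)$ steps. All this takes polynomial time.

For given $x$ and $y$, the definitions assign a unique real value to each name. By
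induction on the steps, these values are the register contents of $M$ for as long
as $M$ follows the guessed path. So they pass all tests if and only if $M$ follows
the path to its end and accepts. Hence $x\in L$ if and only if the definitions and
tests of some non-aborting run have a solution with $y\in[0,1]^m$ and all
$z_i\in\RE$.

\emph{Moving to the unit interval.} Take a new unknown $u_i$ for each name, and
abbreviate
\[
p_i:=2u_i-1,\qquad q_i:=u_i(1-u_i).
\]
The generator substitutes $p_i/q_i$ for $z_i$, clears denominators, and prints the
result:
\[
\begin{array}{lcll}
z_i=e &\text{becomes}& p_i=q_i\,e,\\[2pt]
z_i=z_j\pm z_k &\text{becomes}& p_i\,q_jq_k=q_i\,(p_jq_k\pm p_kq_j),\\[2pt]
z_i=z_j\times z_k &\text{becomes}& p_i\,q_jq_k=q_i\,p_jp_k,\\[2pt]
\text{a test } z_i\bowtie c &\text{becomes}& p_i\bowtie q_i\,c
 &({\bowtie}\in\{\leq,=,\geq\}).
\end{array}
\]
The unknowns of the printed system are the $y_h$ and the $u_i$. As $C_M$ is
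finite, a fixed finite set of patterns suffices.

On $(0,1)$ the denominator $q_i$ is positive, and $p_i/q_i$ runs continuously from
$-\infty$ to $+\infty$. So the original system is solvable if and only if the
printed one has a solution with $y\in[0,1]^m$ and all $u_i\in(0,1)$. It remains to
see that no solution has any $u_i\in\{0,1\}$. Otherwise take the least such $i$.
Then $q_i=0$, $p_i=\pm1$, and $q_j\neq0$ for all $j<i$. The equation printed for
the definition of $z_i$ therefore has a nonzero left side and a zero right side, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:logic}
Let $\calS$ be an isomorphism-closed class of $\RE$-structures. If a generator
describes $\enc(\calS)$, then $\calS$ is definable in $\LESO{C}$.
\end{lemma}

\begin{proof}
Choose $K$ and $k$ such that, for all $n\geq1$, every system printed on
$1^{\ell(n)}$ has at most $Kn^k$ unknowns. Let $f_1,\dots,f_K$ be $k$-ary function
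variables. Given the finite part of a structure $\A$, a linear order $<$ on $A$,
and a system $\Sigma$ printed on $1^{\ell(n)}$, we obtain $\Sigma^<$ by renaming.
\begin{itemize}
\item The unknowns, in order of appearance, become the expressions $f_j(\vec a)$
with $\vec a\in A^k$, in lexicographic order of $(j,\vec a)$.
\item The parameter $x_h$ becomes the expression for the $h$th entry of
$\enc_<(\A)$. This is $0$, $1$, or a formal expression $g(\vec a)$ with
$g\in\sigma$.
\end{itemize}
The renaming takes polynomial time and does not depend on the values of the
weights.

Consider the formulae $\gamma(\vec v)$ obtained from a pattern of the generator by
replacing each variable with $0$, $1$, or a symbol of
$\sigma\cup\{f_1,\dots,f_K\}$ applied to fresh first-order variables. Up to the
naming of these variables there are finitely many such formulae, and we pad each
$\vec v$ to be nonempty. Every constraint in $\Sigma^<$ is an instance
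$\gamma(\vec a)$ of one of them. Take a relation symbol $X_\gamma$ of arity
$|\vec v|$ for each $\gamma$. Let $\mathcal K$ be the class of finite
$\tau$-structures expanded by a linear order $<$ and by relations $X_\gamma$ such
that, for some $\Sigma$ printed on $1^{\ell(n)}$,
\[
X_\gamma=\{\vec a\mid\gamma(\vec a)\text{ occurs in }\Sigma^<\}
\quad\text{for all }\gamma.
\]
This is an isomorphism-closed class of finite relational structures. It is in
$\NP$: check the order, run the generator, rename, and compare. Let $\psi$ be an
ESO sentence defining $\mathcal K$ (Theorem~\ref{thm:fagin}), and put
\begin{equation}\label{eq:nf}
\phi:=\exists{<}\;\exists(X_\gamma)_\gamma\;\exists f_1\dots\exists f_K\,
\Big(\psi\wedge\bigwedge_\gamma\forall\vec v\,
\big(\neg X_\gamma(\vec v)\vee\gamma(\vec v)\big)\Big).
\end{equation}
Then $\A\models\phi$ if and only if, for some order $<$, some system printed on
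$1^{\ell(n)}$ has a solution in $[0,1]$ at the parameter values $\enc_<(\A)$. This
says that $\enc_<(\A)\in\enc(\calS)$ for some $<$, that is, $\A\in\calS$.
\end{proof}

\begin{theorem}\label{thm:main}
$\LESO{C}\equiv\SNP{C}$ whenever $\{0,1\}\subseteq C\subseteq\RE$.
\end{theorem}

\begin{proof}
\textbf{\emph{Right-to-left direction.}} Combine Lemmas~\ref{lem:path}
and~\ref{lem:logic}.

\textbf{\emph{Left-to-right direction.}} Fix a sentence $\phi$. Our machine
branches only with the thresholds $0$ and $1$, and does so in two ways. An integer
never lies in the gap, so integers can be compared as usual. This provides
counters and loops. It also provides table look-ups, in which the machine shifts
to a given position while carrying a fixed block of working registers along. For
an arbitrary real $r$, a branch whose upper exit leads to rejection lets the
computation continue exactly when $r\leq0$. We call this \emph{asserting}
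$r\leq0$. An equation is asserted as two inequalities. The machine makes a
nondeterministic binary choice by taking the next unused entry $r$ of the guess,
asserting $r^2=r$, and branching on $r$. It rejects if it ever needs more entries
than the guess has.

On input $x$, the machine finds $n\geq1$ with $\ell(n)=|x|$, and rejects if there
is none. It asserts that the first $n$ entries equal $1$ and that each entry $r$
of a relation table satisfies $r^2=r$. Now $x$ encodes a structure on
$\{1,\dots,n\}$. The machine checks $\phi$ recursively.
\begin{itemize}
\item For a first-order literal, it looks up the truth value and rejects if it is
false.
\item For $i\leq j$, it evaluates both terms and asserts $i-j\leq0$.
\item For $\wedge$ and $\forall v$, it checks all conjuncts or instances in turn.
\item For $\vee$ and $\exists v$, it chooses one disjunct or instance and checks
it.
\item For $\exists f\,\theta$, it takes the next $n^{\ar(f)}$ entries of the guess
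as the table of $f$ and checks $\theta$.
\end{itemize}
It accepts if the check of $\phi$ is completed. Successive checks consume disjoint
parts of the guess. So, by induction, the check of a subformula can be completed
for some continuation of the guess if and only if the subformula is true under the
current values of its free variables. As $\phi$ is fixed, a fixed number of
counters holds the assignment and the positions of the tables. The running time
and the number of guess entries used are polynomial in $n$, and the only constants
are $0$, $1$, and those of $\phi$.
\end{proof}

The choices $C=\RE$ and $C=\{0,1\}$ give Theorem~3.3 and Corollary~3.4(3) of
\cite{HKVV20}.

\begin{corollary}\label{cor:main}
$\LESO{(r)_{r\in\RE}}\equiv\SNP{}$ and $\LESO{0,1}\equiv\SNP{0}$.
\end{corollary}

\section{Probabilistic team semantics}\label{sec:team}

For completeness we also derive the application \cite[Theorem~6.5]{HKVV20}. A
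formula of $\PIL$ is evaluated on a finite structure together with a probability
distribution on assignments. Such a pair is an $\RE$-structure whose only weight
function is a distribution, and we call it a \emph{team structure}.

The logic $\DESO$ differs from $\LESO{C}$ in three respects. Its terms are built
from expressions $f(\vec v)$ by products and by sums $\SUM_{\vec v}$ over all
values of $\vec v$. Its numerical atoms are unnegated equations. Its function
variables range over probability distributions on $A^{\ar(f)}$. All we need to
know about $\PIL$ is the following earlier result, in the corrected formulation
recorded in \cite{HKVV20}.

\begin{theorem}[\cite{DHKMV18,HHKKV19}]\label{thm:team}
$\PIL$ and $\DESO$ define the same classes of team structures.
\end{theorem}

\begin{corollary}
An isomorphism-closed class $\calS$ of team structures is definable in $\PIL$ if
and only if $\enc(\calS)\in\SNP{0}$.
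\end{corollary}

\begin{proof}
By Theorem~\ref{thm:team} we may replace $\PIL$ with $\DESO$.

\textbf{\emph{Left-to-right direction.}} Use the machine from the proof of
Theorem~\ref{thm:main}, evaluating $\SUM$ by a loop. For the input weight function
and for each guessed table, assert that the entries are nonnegative and sum
to~$1$.

\textbf{\emph{Right-to-left direction.}} By Corollary~\ref{cor:main}, some
$\phi\in\LESO{0,1}$ defines $\calS$. We translate it. A one-element team structure
is determined by its finite part, so these structures can be handled by a
first-order disjunct. For $n\geq2$, quantify elements $a\neq b$ and, for each
arity $k$ needed, the uniform distribution $U_k$, which is specified by
$\forall\vec v\,\forall\vec w\;U_k(\vec v)=U_k(\vec w)$.

A number in $[0,1]$ can be quantified as the value $d(a)$ of a unary distribution
$d$. For such numbers, $r=s$ and $r=s\times t$ are atoms, $r=1$ is expressed by
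$r=\SUM_vU_1(v)$, and $r=0$ by $r=r\times U_1(a)$. The equation $r=s+t$ is
expressed by
\[
\exists h\,\big(h(a,a)=s\wedge h(a,b)=t\wedge
\forall v\,(v=a\vee v=b\vee h(a,v)=0)\wedge r=\SUM_v\,h(a,v)\big),
\]
since the remaining mass $1-r$ can be put on $(b,b)$.

Write an atom of $\phi$ as $P\leq Q$, where each side is a sum of at most $N\geq1$
monomials with coefficient $1$. It holds if and only if there are
$\eta,s\in[0,1]$ with $N\eta=1$ and $\eta P+s=\eta Q$. Here $N\eta$ is an $N$-fold
sum, and $\eta$ is multiplied into each monomial. When these two equations hold,
all their subterms have values in $[0,1]$. Naming the subterms by quantified
numbers therefore leaves only equations of the forms above and equations
$r=f(\vec v)$.

The latter need no change if $f$ is the input distribution. A quantified $k$-ary
$f$ is scaled by $n^{-k}$, as in \cite{HKVV20}. We quantify in its place a
$(k+1)$-ary distribution $d_f$ subject to
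$\forall\vec v\;\SUM_w\,d_f(\vec v,w)=U_k(\vec v)$. The resulting maps
$n^kd_f(\cdot,a)$ are exactly the functions $A^k\to[0,1]$, and $r=f(\vec v)$
becomes $r\times U_k(\vec v)=d_f(\vec v,a)$.
\end{proof}

\section{Concluding remarks}\label{sec:end}

The proof puts every sentence of $\LESO{C}$ in the normal form \eqref{eq:nf}, in
which an ordinary ESO formula selects constraints and the numerical part only
imposes them. It also makes visible the topological obstruction found in
\cite{HKVV20}. By Lemma~\ref{lem:path}, each slice $L\cap\RE^\ell$ of a language
$L\in\SNP{}$ is a finite union of projections of closed sets along compact cubes,
and is therefore closed. Hence the language of strings of positive reals separates
$\SNP{}$ from $\NP_\RE$.

We do not know whether this is the only obstruction. The following is a
polynomial-time version of a question in \cite{HKVV20}.
\begin{itemize}
\item Is every language in $\NP_\RE$ whose slices are all closed described by a
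generator?
\end{itemize}

\end{document}
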